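# A degree sequence Pósa–Seymour theorem with an exact cap and a polynomial error term

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d_1\le\dots\le d_n$ be the degree sequence of a large graph $G$, and fix $r\ge3$. Komlós, Sárközy and Szemerédi [6] proved that $d_1\ge (r-1)n/r$ forces the $(r-1)$th power of a Hamilton cycle. Staden and Treglown [13] proved, for $r=3$ and any fixed $\eta>0$, that the same conclusion follows from
$$d_i\ge \frac{r-2}{r}n+i+\eta n\qquad\text{for all } i\le n/r. \tag{1}$$
Lang and Sanhueza-Matamala [8] extended this to all $r$, and to a bandwidth theorem. To my knowledge, theirs is the best previous result of this type.

Condition (1) asks most degrees to exceed $(r-1)n/r$ by a linear amount, so these results do not contain the theorem of [6]. Staden and Treglown conjectured [13, Conjecture 1.4] that for $r=3$ it suffices to have $d_i\ge\min\{n/3+i+\eta n,\,2n/3\}$. We prove this conjecture, extend it to all powers, and reduce the error term by a power of $n$.

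**Theorem 1.** *For every $r\ge3$ there are $c>0$ and $n_0$ such that the following holds. If $G$ has $n\ge n_0$ vertices and*
$$d_i\ge\min\Big\{\frac{r-2}{r}n+i+n^{1-c},\ \frac{r-1}{r}n\Big\}\qquad\text{for all } i,$$
*then $G$ contains the $(r-1)$th power of a Hamilton cycle.*

Theorem 1 contains the results on powers of cycles quoted above. The cap cannot be lowered by one, since $G$ could then have an independent set of more than $n/r$ vertices. A polynomial error term is also necessary: examples of Balogh, Kostochka and Treglown [2], adapted in [8], show that $\eta n$ in (1) cannot be replaced by $o(\sqrt n)$. Thus $c\le1/2$. Our proof does not give an explicit value of $c$.

For the weaker conclusion of a $K_r$-factor (when $r\mid n$), Treglown [14] proved that (1) suffices, and Li and Zhang [9] recently found the exact condition for $r=3$. Theorem 1 also strengthens Treglown's theorem for every $r\ge4$.

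**Method.** Section 2 proves a fractional tiling lemma and a connectivity lemma, both valid slightly below the degree threshold. Section 4 transfers them to $G$ through random samples of size $n^{o(1)}$. Section 5 is an absorption argument. Section 6 uses the exact cap to remove the remaining size, connectivity and parity obstructions. The regularity lemma is not used.

Several ideas come from earlier work: the emphasis on fractional tilings and linked cliques [8], transfer through samples [1, 7], absorption and reservoirs [12], chains of exchangeable vertices [10], exchanging a vertex for one of larger degree [13, 14], and the decomposition into almost independent sets [6].

## 2. Two lemmas on finite graphs

For a vertex $v$ of a graph $F$, let $\bar N(v)=V(F)\setminus N(v)$ and $\bar d(v)=|\bar N(v)|$. Thus $v$ is a non-neighbour of itself. Given reals $0<t\le m$, call $v$ *heavy* if $\bar d(v)\le m$, and *light* otherwise. Call $F$ an *$(m,t)$-graph* if

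**(P)** every nonempty set $S$ of light vertices contains a vertex $v$ with $\bar d(v)\le 2m-|S|-t$.

Such a graph has at most $m-t$ light vertices, and $\bar d(v)\le2m-t$ for all $v$. Its induced subgraphs are again $(m,t)$-graphs.

Put $\kappa=10r^2$, and let $1\le D\le t/\kappa$ and $1\le q\le r$. A *$q$-core* is an $(m,t)$-graph with at least $qm-D$ vertices in which every set of at least $m-\kappa D$ vertices spans an edge. For $q\ge2$, the neighbourhood of a heavy vertex in a $q$-core induces a $(q-1)$-core.

**Lemma 2.** *Every $q$-core $F$ has a perfect fractional $K_q$-tiling, that is, nonnegative weights on its $q$-cliques with total weight $1$ at each vertex.*

*Proof.* Consider nonnegative weightings of the nonempty cliques of size at most $q$ with total weight $1$ at each vertex. Choose one, $\omega$, whose total weight $M$ is least. Then $M\ge|F|/q$, and we are done if equality holds. So suppose $M>|F|/q\ge m-D$.

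Call a clique $K$ *used* if $\omega(K)>0$. Linear programming duality gives $y:V(F)\to\mathbb R$ with sum $M$ such that $y(K)\le1$ for every clique of size at most $q$, with equality for used cliques. Let $X$ be the set on which $y$ attains its maximum. This maximum exceeds $1/q$. Every used $K$ has two properties.

(i) *Each $v\in X$ has a non-neighbour in $K$. If there is only one, it lies in $X$.* Otherwise, adding $v$ to $K$ or exchanging it for a vertex of $K$ increases $y(K)$.

(ii) *If $Q\subseteq X$ is a clique with $|K\cap X|<|Q|\le q$, then more than $|Q|-|K\cap X|$ vertices of $K\setminus X$ have a non-neighbour in $Q$.* Otherwise, delete $K\cap X$ and $\min\{|K\setminus X|,|Q|-|K\cap X|\}$ further vertices from $K$, including all those with a non-neighbour in $Q$. Adding $Q$ then gives a clique of size at most $q$ and larger $y$-value.

For $v\in X$ put $f(v)=|\bar N(v)\setminus X|$. By (i), $|(K\cap \bar N(v))\setminus X|\le2(|K\cap\bar N(v)|-1)$. Summing with weights $\omega$ gives
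$$f(v)\le2(\bar d(v)-M).\tag{2}$$
Since $f(v)\ge\bar d(v)-|X|$, we get $\bar d(v)\ge2M-|X|>2m-|X|-t$ for all $v\in X$. By (P), $X$ contains a heavy vertex. By (2), heavy vertices of $X$ have $f(v)\le2D$.

Let $Q_0$ be a largest clique of heavy vertices in $X$, and let $j=|Q_0|$. Then $1\le j<q$. Call a used clique *clean* if all its vertices outside $X$ are complete to $Q_0$. Clean cliques have total weight at least $M-2jD\ge m-2qD$. By (ii), each has at least $j$ vertices in $X$, so $|X|\ge j(m-2qD)$.

Delete one vertex from $Q_0$ to get $Q_1$, and let $Y$ be the common neighbourhood of $Q_1$ in $X$. Then $|Y|\ge|X|-(j-1)m\ge m-2q^2D$, so $Y$ spans an edge.

For any edge $vv'$ in $Y$, apply (ii) to $Q_1\cup\{v,v'\}$. Every clean $K$ with $|K\cap X|=j$ has at least two vertices in $(\bar N(v)\cup\bar N(v'))\setminus X$. Hence $2|X|+f(v)+f(v')\ge2(j+1)(m-2qD)$, and so
$$f(v)+f(v')\ge4m-2|Y|-4q^2D.\tag{3}$$

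Let $Y'$ be the set of non-isolated vertices of $F[Y]$. Suppose that $Y'$ contains a heavy vertex $v$. Then $N(v)\cap Y$ is nonempty, has at least $|Y|-m$ vertices, and consists of light vertices by the maximality of $j$. So it contains $v'$ with $\bar d(v')\le3m-|Y|-t$. By (2),
$$f(v)+f(v')\le4m-2|Y|-2t+4D,$$
contradicting (3).

So all vertices of $Y'$ are light. Choose $v\in Y'$ with $\bar d(v)\le2m-|Y'|-t$, and put $d=|N(v)\cap Y|$. Choose $v'\in N(v)\cap Y$ with $\bar d(v')\le2m-d-t$. Inside $Y$, the vertices $v$ and $v'$ have at least $|Y|-d$ and $|Y|-|Y'|$ non-neighbours respectively. Thus $f(v)+f(v')\le4m-2|Y|-2t$, again contradicting (3). ∎

Two ordered $q$-cliques are *linked* if one can be turned into the other through ordered $q$-cliques, changing one coordinate at a time.

**Lemma 3.** *Let $F$ be a $q$-core. If $q\ne2$, then $F$ contains $K_{q+1}$ and all its ordered $q$-cliques are linked. If $q=2$, the same holds in each component of $F$.*

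*Proof.* If $|R|\ge2m-D$, then every component $C$ of $F[R]$ contains a heavy vertex of $F$. Indeed, its vertices satisfy $\bar d(v)\ge2m-D-|C|$, so (P) applies. It follows that $|C|\ge m-D$.

A $1$-core contains an edge. Passing to neighbourhoods of heavy vertices gives the required copies of $K_{q+1}$ by induction. The spare vertex of a $K_{q+1}$ lets us reorder a $q$-clique inside it arbitrarily. So it suffices to link unordered cliques. This is immediate for $q\le2$. Let $q\ge3$ and use induction.

*Every clique is linked to one containing a heavy vertex.* Otherwise, choose $K=\{v_1,\dots,v_q\}$ in its class with $\sum\bar d(v_i)$ least. Let $W_i$ be the common neighbourhood of $K-v_i$. All vertices of $W_i$ are light, and $v_i$ minimises $\bar d$ on $W_i$. By (P), $\bar d(v_i)+|W_i|\le2m-t$. But every vertex of $F$ is counted at least twice in $\sum_i(\bar d(v_i)+|W_i|)$. So $2(qm-D)\le q(2m-t)$, which is false.

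*All cliques containing a given heavy vertex $v$ are linked.* This follows by induction unless $q=3$ and we must pass between two components $C_1,C_2$ of $F[N(v)]$. Both contain heavy vertices, so both have size between $m-D$ and $m$. Each heavy vertex of $C_i$ has at most $D$ non-neighbours outside $C_{3-i}$. As $C_i$ has at least $t-D$ heavy vertices, it contains adjacent heavy vertices $b_i,b_i'$. These four vertices have at least $m-5D$ common neighbours, which span an edge $aa'$. The triangles
$$vb_1b_1',\quad ab_1b_1',\quad aa'b_1,\quad aa'b_2,\quad ab_2b_2',\quad vb_2b_2'$$
provide the link.

Finally, there are more than $2m$ heavy vertices, so any two have a common heavy neighbour. Two adjacent heavy vertices lie in a common $q$-clique, since their common neighbourhood is a $(q-2)$-core. The lemma follows. ∎

## 3. Conventions and tools

Suppose Theorem 1 fails for some $r$. For each integer $\nu\ge2$, choose a counterexample $G_\nu$ with $c=1/\nu$ and at least $\nu$ vertices. Fix a nonprincipal ultrafilter on the indices $\nu$.

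From now on, all sets and numbers may depend on $\nu$, except those called *constants*. An assertion means that it holds for a set of indices in the ultrafilter. We suppress $\nu$ and write $G=(V,E)$ and $n=|V|$. We shall find the required cycle power in $G$, a contradiction.

A number $x\ge0$ is *negligible* if $x\le n^{-\varepsilon}$ for some constant $\varepsilon>0$. Otherwise it is *substantial*, and then $x>n^{-\varepsilon}$ for every constant $\varepsilon>0$. For example, $1/\log n$ is substantial. A product of constantly many substantial numbers is substantial, and a negligible number divided by a substantial one is negligible.

Write $x\approx y$ if $|x-y|/n$ is negligible. For constant $a$, the *density* of $\mathcal F\subseteq V^a$ is $|\mathcal F|/n^a$. The family is *thin* if its density is negligible, and *thick* otherwise.

We often use **uniformity**: if a quantity is substantial for every choice from a finite set depending on $\nu$, then its minimum over that set is substantial. To see this, choose a minimiser for each $\nu$. The same holds for maxima of negligible quantities.

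Put $m=\lfloor n/r\rfloor$ and $t=\min\{n^{1-1/\nu}-2,m\}$. The degree hypothesis implies that **$G$ is an $(m,t)$-graph, and $t/n$ is substantial.**

We need five tools.

**(T1) Boxes** (see [4]). An *$\ell$-box* in $\mathcal F\subseteq V^a$ is a sequence of $\ell$ members of $\mathcal F$, with all entries distinct, such that $C_1\times\dots\times C_a\subseteq\mathcal F$. Here $C_j$ is the set of their $j$th entries. If $\mathcal F$ has density $\alpha$ and $\ell$ is constant, the $\ell$-boxes have density at least $\alpha^{\ell^a}-O(1/n)$. This follows by applying Jensen's inequality once in each coordinate.

**(T2) Containers** (after [5]). *Let $\rho>0$. In a graph on at most $N$ vertices there are at most $(N+1)^{1/\rho}$ sets, each inducing maximum degree less than $\rho N$, such that every independent set lies in one of them.*

*Proof.* Given an independent set $I$, start with $J=\emptyset$. While some vertex of $I$ has at least $\rho N$ neighbours outside $N(J)$, add it to $J$. At the end, $|J|\le1/\rho$. Take the set of vertices outside $N(J)$ that have fewer than $\rho N$ neighbours outside $N(J)$. ∎

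**(T3) Levels.** Let $\Omega\subseteq V^a$ and $h:\Omega^2\to[0,1]$, and put $h(x,Y)=n^{-a}\sum_{y\in Y}h(x,y)$. Call $h$ *inseparable* if $n^{-a}\sum_{x\in X}h(x,Y)$ is substantial for every partition of $\Omega$ into thick sets $X,Y$. We identify a relation with its indicator function.

*Let $h$ be inseparable and let $\alpha\le1$ be substantial. There is a substantial $\beta$ such that every $Y\subseteq\Omega$ of density at least $\alpha$ has levels $Y=Y_0\subseteq\dots\subseteq Y_L$ with the following properties: $L\le1/\beta$; each $x\in Y_{i+1}\setminus Y_i$ has $h(x,Y_i)\ge\beta$; and $Y_L$ contains every $x$ with $h(x,\Omega)\ge\alpha$.*

*Proof.* By uniformity, some substantial $\lambda\le\alpha$ is a lower bound for the normalised sum above whenever both parts have density at least $\alpha/2$. Put $Y_{i+1}=Y_i\cup\{x:h(x,Y_i)\ge\lambda/2\}$. While $\Omega\setminus Y_i$ has density at least $\alpha/2$, each step adds density at least $\lambda/2$. After that, one further step suffices. Take $\beta=\lambda/3$. ∎

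**(T4) Disjoint representatives.** *Let $\beta,p$ be substantial with $p\le\beta/(4a^2)$, and let $|W|\le pn$. Suppose we are given $n^{O(1)}$ families in $V^a$, each of density at least $\beta$. Their union contains a set of at most $pn$ disjoint tuples avoiding $W$ that includes at least $\beta pn/4$ members of each family.*

*Proof.* Draw $\lfloor pn\rfloor$ uniform tuples in turn. Keep a tuple if it lies in some family and avoids $W$ and all tuples kept earlier. Whatever the history, a draw gives a kept member of a given family with probability at least $\beta/2$. Apply Chernoff's bound and a union bound. ∎

**(T5) Molloy and Reed** [11, Theorem 2] (see also [3]). *For fixed $r$ and large $\Delta$, the edges of an $r$-uniform hypergraph with maximum degree at most $\Delta$ and maximum pair degree at most $\sqrt\Delta$ can be partitioned into at most $\Delta+\Delta^{1-1/(2r)}\log^5\Delta$ matchings.*

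## 4. The structure of $G$

### Frames and tiles

A *frame* is a partition $V=A_1\cup\dots\cup A_s\cup B$, with $q:=r-s\ge0$, such that:

- each $A_i$ has size $\approx m$ and spans a thin set of edges;
- no subset of $B$ of size $\approx m$ spans a thin set of edges;
- $B=\emptyset$ if $q=0$.

To obtain a frame, take $s$ maximal. If $s=r$, put the remaining vertices in $A_1$. Note that $|B|\approx qm$.

The frame is *split* if $q=2$ and $B$ has a partition into thick sets $B_1,B_2$ with a thin set of edges between them. We then fix such a partition and have two *types*, $\tau\in\{1,2\}$. Otherwise $B_1=B$, and $1$ is the only type. The *parts* are the $A_i$ and the nonempty $B_\tau$. Moving a thin set of vertices between parts gives a frame of the same kind.

Put $P^*=P$ if $P=A_i$. In a split frame, put $P^*=B_{3-\tau}$ if $P=B_\tau$.

**Lemma 4.** *Whenever $P^*$ is defined, $P$ contains a set $S(P)$ of at least $t/2$ heavy vertices, each having only a thin set of non-neighbours outside $P^*$.*

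*Proof.* By Markov's inequality, there is $P'\subseteq P$ with $|P'|\approx|P|$ whose vertices have thin neighbourhoods in $P^*$. If $P=B_\tau$, all $v\in P'$ satisfy $\bar d(v)>2m-|P'|-t$. By (P), one of them is heavy, so $\max\{|P^*|-m,0\}\approx0$. By symmetry, $|B_1|\approx|B_2|\approx m$.

Thus $|P'|\approx|P^*|\approx m$ in all cases. Let $S(P)$ be the set of heavy vertices of $P'$. ∎

We use the following terms.

- A *tile of type $\tau$* is an ordered clique $T=(T_1,\dots,T_r)$ with $T_j\in A_j$ for $j\le s$ and $T_j\in B_\tau$ for $j>s$. The indices $j$ are *slots*.
- Disjoint tiles $T,T'$ of the same type are *compatible* if $T_iT'_j\in E$ whenever $i\ne j$.
- A vertex is a *$j$-twin* of $T$ if it is adjacent to all $T_i$ with $i\ne j$.
- A vertex *fits* a part $P$ if it is a $j$-twin of a thick family of tiles with $T_j\in P$. For $P=B_\tau$, the choice of $j>s$ does not matter.
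- A vertex is *free* if it is complete to each member of a thick family of tiles. A free vertex fits every $A_i$ and, if $q\ge1$, some $B_\tau$.
- A set is *balanced* if, for some integer $M$, it has $M$ vertices in each $A_i$ and $qM$ in $B$.

### Random samples

Fix a frame. There is a substantial $\rho$ such that every $X\subseteq B$ with $|X|\ge(1-\rho)m$ spans at least $\rho n^2$ edges. Indeed, take half the minimum over $X\subseteq B$ of $\max\{1-|X|/m,\ e(X)/n^2\}$.

Our *test sets* are the following.

1. The sets $\bar N(v)$, the sets $S(P)$, and the initial segments of an ordering of $V$ by nondecreasing degree.
2. The containers from (T2) for $G[B]$, with $N=n$. Each has fewer than $(1-\rho)m$ vertices.
3. If $q=2$ and the frame is not split, adjacency on $B$ is inseparable and $G[B]$ has minimum degree at least $t/2$. For each $v\in B$, take levels from $Y_0=N(v)\cap B$ to $Y_L=B$. Include the thick sets $N(u)\cap Y_i$ for $u\in Y_{i+1}\setminus Y_i$.

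Choose a substantial $\delta$ such that $\delta\log n$ is less than $\rho$, $t/n$, and the densities of the sets in item 3. Put $k=\lceil\delta^{-3}\log^2n\rceil$ and $\theta=\delta^2$.

Let $|W|\le\theta n$. Independently draw $k$ uniform vertices from each $A_i\setminus W$ and $qk$ from $B\setminus W$. Let $F$ be the induced subgraph. If $\mathcal F\subseteq V^a$ has density $\lambda$ and consists of tuples with distinct entries, a union bound gives
$$\Pr(F\text{ contains a member of }\mathcal F)\le(2r^2k)^a\lambda.\tag{4}$$
This is negligible when $\mathcal F$ is thin.

**Lemma 5.** *Except with negligible probability, the draws are distinct and the following hold within $F$.*

- *(N1) There is a perfect fractional tiling by tiles.*
- *(N2) Any two tiles of the same type are linked through tiles of that type.*
- *(N3) For each type $\tau$ there is a tile. If $q\ge1$, some such tile has a common neighbour in $B_\tau$.*
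- *(N4) Let $P$ be a part that can fill slot $j$. Join $T_j$ to $T'_j$ whenever tiles $T,T'$ differ only in slot $j$. The resulting graph on $P\cap V(F)$ is connected and has at least two vertices.*

*Proof.* The expected number of draws in a set $X$ is $(|X|/m+O(\theta))k$. There are $\exp(O(\delta^{-1}\log n))$ test sets. By Hoeffding's inequality, and since $k^2/n$ is negligible, we may assume that the draws are distinct and
$$|X\cap V(F)|=(|X|/m\pm\delta)k\qquad\text{for every test set }X.$$
By (4), we may also assume three things in $F$: each $A_i$ is independent; vertices of $S(P)$ are adjacent to all other vertices outside $P^*$; and, in a split frame, there are no edges between $B_1$ and $B_2$.

Put $m'=(1+\delta)k$, $t'=tk/m$ and $D=r\delta k$. We check that $F$ is an $(m',t')$-graph. Light vertices of $F$ are light in $G$. Given a nonempty set $S$ of them, let $v$ be its last vertex in the degree ordering, at position $i$. Then $|S|\le(i/m+\delta)k$ and $\bar d_G(v)\le2m-i-t$. Hence $\bar d_F(v)\le2m'-|S|-t'$.

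Independent sets of $F[B]$ have size less than $(1-\rho+\delta)k\le m'-\kappa D$. So $F[B]$ is a $q$-core if $q\ge1$. If $q=2$, its components are exactly the graphs $F[B_\tau]$. This follows from the vertices of $S(B_\tau)$ in a split frame, and from item 3 otherwise.

For (N1), start with the fractional tiling of $F[B]$ from Lemma 2. If $q=0$, start with the empty clique of weight $k$. Extend the cliques into the classes $A_i$ one at a time, using the fractional form of Hall's theorem. For nonempty $Y\subseteq A_i\cap V(F)$, it suffices to find $v\in Y$ complete to cliques of total weight at least $|Y|$. Any $v\in Y$ is complete to weight at least $2k-\bar d_F(v)$. There are three cases.

- If $Y$ meets $S(A_i)$, we get weight $k$.
- If not, then $|Y|\le k-\delta k$, so any heavy vertex of $Y$ suffices.
- If all vertices of $Y$ are light, (P) gives weight at least $2k-2m'+|Y|+t'\ge|Y|$.

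Fix $z_i\in S(A_i)\cap V(F)$. In any tile, the entry in slot $i\le s$ can be changed to $z_i$. So Lemma 3 gives (N2) and (N3). By (N1), every vertex lies in a tile. Now (N4) follows for $A_i$ by exchanging with $z_i$, and for $B_\tau$ from (N2) and (N3). ∎

**Lemma 6.** *Every frame has the following properties.*

*(a) The tiles of each type form a thick family. If $q\ge1$, each $B_\tau$ contains a thick set of free vertices.*

*(b) Compatibility is inseparable on the tiles of each type.*

*(c) If the part $P$ can fill slot $j$, then the following function on $P^2$ is inseparable:*
$$h(v,u)=n^{1-r}\,|\{\text{tiles }T: T_j=u,\ v\text{ is a $j$-twin of }T\}|.$$

*(d) Put $\Lambda=(2rk)^{r-1}$. Suppose $|W|\le\theta n$ and $V\setminus W$ is balanced. Then the tiles in $V\setminus W$ have weights $0\le\omega(T)\le\Lambda n^{1-r}$, with weight at most $1$ at each vertex and total weight $\approx|V\setminus W|/r$. At most one ordering of each clique has positive weight.*

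*(e) After a thin set of vertices is moved between parts, every vertex fits its own part.*

*Proof.* Except in (d), sample with $W=\emptyset$. By (4), any family that $F$ meets with substantial probability is thick. So (N3) and averaging give (a). If $P$ is partitioned into two thick sets, then $F$ meets both with substantial probability, so (N4) gives (c).

(b) Partition the tiles of one type into thick families $\mathcal X,\mathcal Y$. Considering $2r$ specified draws, we see that $F$ contains a member of each with substantial probability. By (N2), for some $j$ there is a thick family of pairs $(T,v)$ such that $T\in\mathcal X$ and replacing $T_j$ by $v$ gives a tile in $\mathcal Y$.

Take a $2$-box $((T,v),(T',v'))$ in this family. Then $T$ is compatible with the tile obtained from $T'$ by putting $v'$ in slot $j$. By (T1), we obtain a thick family of compatible pairs in $\mathcal X\times\mathcal Y$.

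(d) Let $|V\setminus W|=rM$. Let $\omega_F$ be a tiling from (N1), with a fixed ordering for each clique. Put $\omega_F=0$ if the conclusion of Lemma 5 fails. Take $\omega=(M/k)\,\mathbb E\,\omega_F$. Any $j$ given vertices are all drawn with probability at most $(k/M)^j$. This gives the two upper bounds, and Lemma 5 gives the total weight.

(e) Suppose $v\in P$ is a $j$-twin of fewer than $\frac12(2r^2k)^{-r}n^r$ tiles with $T_j\in P$. Condition on the first draw from its class ($A_i$ or $B$) being $v$. By (4) applied to the other draws, (N4) fails with probability at least $1/2$. So such vertices form a thin set.

It remains to show that every vertex $v$ fits some part. Apply (d) with a thin $W$. Tiles containing at least two non-neighbours of $v$ have total weight at most $\bar d(v)/2\le m-t/2$. The other tiles have weight at least $t/3$, so they form a thick family. The vertex $v$ is a twin of each of them in some slot, so it fits some part.

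Move each exceptional vertex to a part that it fits. Only a thin family of tiles is affected. ∎

## 5. Completing the cycle

A tile is *$\gamma$-good* if it is compatible with at least $\gamma n^r$ tiles. It is *good* if this holds for a substantial $\gamma$. The members of a box of tiles are pairwise compatible. So (T1) gives, for $\gamma\ge n^{-1/2}$:

**(G)** A family of tiles, each compatible with fewer than $\gamma n^r$ members of the family, has density at most $(2\gamma)^{2^{-r}}$. In particular, this bounds the density of the tiles that are not $\gamma$-good.

A *path power* is a sequence of distinct vertices in which any $r$ consecutive vertices form a clique. A *chain* is a sequence of disjoint tiles in which consecutive tiles are compatible. Concatenating a chain gives a path power.

**Lemma 7.** *Let $\varepsilon=2^{-r-3}$. For each substantial $\xi$ there is a substantial $\gamma$ with the following property. If $|W|\le\theta n$ and $V\setminus W$ is balanced, then $V\setminus W$ contains at most $n^{1-\varepsilon}$ disjoint chains of $\gamma$-good tiles covering all but at most $\xi n$ of its vertices.*

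*Proof.* Choose $\gamma$ so that $r\Lambda(2\gamma)^{2^{-r}}\le\xi/2$. Take $\omega$ from Lemma 6(d) and discard the tiles that are not $\gamma$-good. By (G), this loses weight at most $\xi n/(2r)$.

Put $\Delta=n^\varepsilon$, and keep each remaining tile $T$ independently with probability $\Delta\omega(T)$. By Chernoff's bound, with high probability all vertex degrees are at most $\Delta+\Delta^{2/3}$, all pair degrees are at most $\sqrt\Delta$, and the number of kept tiles divided by $\Delta$ is $\approx\sum\omega(T)$. By (T5), some set $\mathcal M$ of disjoint kept tiles misses at most $\xi n$ vertices of $V\setminus W$.

Apply (T2) to the compatibility graph on all tiles, with $N=n^r$ and $\rho=n^{-1/2}$. There are $\exp(O(\sqrt n\log n))$ containers, each of density at most $2n^{-4\varepsilon}$ by (G). The expected number of kept tiles in a container is at most $2\Lambda n^{1-3\varepsilon}\le n^{1-2\varepsilon}$. This number exceeds $n^{1-\varepsilon}$ with probability at most $\exp(-n^{1-\varepsilon})$. So we may assume that every pairwise incompatible subset of $\mathcal M$ has size at most $n^{1-\varepsilon}$.

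Now repeatedly remove a maximal chain from $\mathcal M$. The last tiles of these chains are pairwise incompatible, which bounds their number. ∎

A *piece* is a path power whose first $r$ vertices and last $r$ vertices form good tiles. It is a *bridge* if these tiles have different types.

**Proposition 8.** *Suppose every vertex fits its part. Let $\mathcal P$ be a set of disjoint pieces covering a thin set $Z$, with $V\setminus Z$ balanced. In a split frame, suppose also that $|B_1\setminus Z|$ is even and that $\mathcal P$ has exactly two bridges, one in each direction. Then $G$ contains the $(r-1)$th power of a Hamilton cycle.*

*Proof.* **Connections.** For each substantial $\gamma$, apply (T3) to compatibility and obtain $\beta(\gamma)$. To join disjoint $\gamma$-good tiles $T,T'$ of the same type, let $Y_0$ be the family of tiles compatible with $T'$, and descend through the levels from $T$. This takes at most $1/\beta(\gamma)$ further tiles. Subject to disjointness, each may be chosen arbitrarily from a family of density at least $\beta(\gamma)$, determined by its predecessor and $T'$. Let $\mathfrak C(\gamma)$ be the list of these at most $n^{2r}$ families.

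**Targets.** By Lemma 6(a) and (G), choose a substantial $\gamma_0$ such that the $\gamma_0$-good tiles of each type have density greater than $r\gamma_0$. Start with those of type $\tau$. Whenever a proper initial segment has fewer than $\gamma_0n$ possible next entries, delete all tiles starting with it. The total density deleted is at most $r\gamma_0$, so a nonempty family $\mathcal T_\tau$ remains. Each proper initial segment $\sigma$ of a member, including the empty one, has a set $Y_\tau(\sigma)$ of at least $\gamma_0n$ possible next entries.

**Absorbers.** Suppose $\sigma$ has length $j-1$ and $Y_\tau(\sigma)$ lies in the part $P$. Since every vertex fits its part, Lemma 6(c) and (T3) give levels $Y_\tau(\sigma)=Y_0\subseteq\dots\subseteq Y_L=P$. Define two kinds of families.

- For $v\in Y_{i+1}\setminus Y_i$, let $\mathcal F_\tau(v,\sigma)$ consist of the tiles $T$ with $T_j\in Y_i$ of which $v$ is a $j$-twin.
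- For $T\in\mathcal T_\tau$, let $\mathcal F(T)$ consist of the tiles compatible with $T$.

There are $n^{O(1)}$ such families. For some substantial $\beta_0$, all have density at least $\beta_0$, and always $L\le1/\beta_0$.

An *absorber* for one of these families is a triple of pairwise compatible $\gamma_1$-good tiles in it. By (G) and (T1), we can choose substantial $\gamma_1,\beta_1$ so that the absorbers for each family have density at least $\beta_1$.

**An almost spanning cycle.** Put
$$p=\beta_1\beta(\gamma_1)^2\theta/\log n,\qquad \xi=\beta_0\beta_1p/\log n.$$
Choose a substantial $\gamma_2\le\gamma_1$ such that Lemma 7 holds for $\xi,\gamma_2$ and all end tiles in $\mathcal P$ are $\gamma_2$-good.

By (T4), choose a reservoir $\mathcal R$ of at most $\xi n$ disjoint tiles avoiding $Z$, with at least $\lambda n$ members in each family of $\mathfrak C(\gamma_2)$, for some substantial $\lambda$. Again by (T4), choose at most $pn$ disjoint absorbers avoiding $Z$ and $\mathcal R$, with at least $\beta_1pn/4$ for each family.

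Using $\mathfrak C(\gamma_1)$, greedily join the absorbers of each type into one chain, avoiding $Z$ and $\mathcal R$. The number of vertices used or forbidden is $O(pn/\beta(\gamma_1))=o(\theta\beta(\gamma_1)n)$, so this is possible. Apply Lemma 7 with $W$ consisting of $Z$, the reservoir, and these chains.

Arrange all chains and pieces cyclically so that consecutive end tiles have the same type. In a split frame, the two bridges allow this. Join them using reservoir tiles. The number of tiles needed is a negligible multiple of $n$, so the reservoir suffices. We obtain the $(r-1)$th power of a cycle that misses a set $U$ of at most $(r+1)\xi n$ vertices.

**Absorption.** The set $U$ arises from $V\setminus Z$ by deleting tiles. So it is balanced and, in a split frame, meets both $B_1$ and $B_2$ evenly. Partition it into tuples $(v_1,\dots,v_r)$ whose entries lie in the parts prescribed by some type $\tau$.

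Treat one tuple at a time. Suppose that $v_1,\dots,v_{j-1}$ have been exchanged for uncovered vertices forming an initial segment $\sigma$ of a member of $\mathcal T_\tau$. Put $v=v_j$. If $v\notin Y_\tau(\sigma)$, take an unused absorber $(T,T',T'')$ for $\mathcal F_\tau(v,\sigma)$, and put $v$ in place of $T'_j$ on the cycle. This is valid because $v$ is a $j$-twin of all three tiles. Continue with the released vertex, which lies in a lower level. After at most $1/\beta_0$ exchanges, the uncovered vertex lies in $Y_\tau(\sigma)$.

After slot $r$, the uncovered tuple is a tile $T^*\in\mathcal T_\tau$. Insert it between the first two tiles of an unused absorber for $\mathcal F(T^*)$.

In all we use $O(\xi n/\beta_0)=o(\beta_1pn)$ absorbers, so no family runs out. The resulting cycle power is spanning. ∎

## 6. Using the exact degree bound

It remains to construct the pieces required by Proposition 8. By Lemma 6(e), take a frame in which every vertex fits its part. Choose a substantial $\alpha\le1$ such that each $v\in A_i$ is an $i$-twin of at least $\alpha n^r$ tiles.

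### 6.1. Oversized classes

A vertex $v\in A_i$ with at least $\alpha t/240$ neighbours in $S(A_i)$ is free. Indeed, take a tile of which $v$ is an $i$-twin, and put one of these neighbours in slot $i$. For all but a thin family of choices, the result is a tile complete to $v$.

From each $A_i$ with more than $m$ vertices, set aside such vertices one at a time, until $m$ vertices remain or no such vertex remains. If $|B|>qm$, also set aside $|B|-qm$ free vertices of $B$, using Lemma 6(a). Let $U$ be the thin set of vertices set aside, and put
$$e_i=\max\{|A_i\setminus U|-m,\,0\}.$$

A *double edge* in $A_i$ is a pair of disjoint edges in $A_i$ whose four ends are $i$-twins of every member of one thick family of tiles. We may take this family to have a single type.

**Lemma 9.** *If $e_i>0$, then $A_i\setminus U$ contains $e_i+7$ disjoint double edges.*

*Proof.* Take a maximal matching, of size $\mu$, among the edges of $A_i\setminus U$ that meet $S(A_i)$. The set $S(A_i)\setminus U$ has at least $t/3$ vertices. They are heavy, so each has at least $e_i$ neighbours in $A_i\setminus U$. For an unmatched one, all these neighbours are matched. Hence
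$$(t/3-2\mu)e_i\le2\mu\cdot\alpha t/240.$$
Since $e_i\approx0$, this gives $\mu\ge\min\{t/12,\,20e_i/\alpha\}=20e_i/\alpha$.

Write each matching edge as $uv$ with $u\in S(A_i)$. Associate with it the tiles of which $v$ is an $i$-twin. Among any $\lceil2/\alpha\rceil$ of these families, two intersect in density at least $\alpha^2/5$, by inclusion–exclusion. The two corresponding vertices $u$ are $i$-twins of all but a thin family of tiles. So these two edges form a double edge. As $\mu\ge2(e_i+7)+\lceil2/\alpha\rceil$, we can extract the double edges greedily. ∎

Give each undersized $A_i$ exactly $m-|A_i|$ *vacancies*. If $|B|<qm$, give $B$ exactly $qm-|B|$ vacancies. Add $n-rm$ *extra vacancies*. The total number of vacancies is $|U|+\sum e_i$. Assign to them, bijectively, the vertices of $U$ and $e_i$ *surplus units* for each $A_i$.

Move each vertex of $U$ assigned to a class into a part of that class which it fits. Let $U_0$ be the set of vertices assigned to extra vacancies. These stay where they are, and $|U_0|\le n-rm$.

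From now on we use this new frame, with sets $S(P)$ given by Lemma 4. Only a thin set has moved. So every vertex fits its part, and free vertices and double edges keep their defining properties.

### 6.2. Pieces from boxes

A $5$-box in a thick family of tiles gives pairwise completely joined sets $C_1,\dots,C_r$ of size five. We build a piece from at most five *blocks* of $r$ positions.

We specify a set $J$ of slots and the sequence that fills them, with blocks separated by bars. The symbol $c_j$ always means a new vertex of $C_j$. Every slot $j\notin J$ is also filled with a new vertex of $C_j$. Any $r$ consecutive positions contain each slot once. So we get a path power provided that:

- any $|J|$ consecutive entries of the specified sequence form a clique;
- all its entries are complete to $C_j$ for every $j\notin J$.

The boxes form a thick family. We may therefore require the box to avoid any given thin set. By (G), we may also require the first and last blocks to be good tiles; these blocks will never contain a prescribed vertex. By uniformity, a negligible multiple of $n$ such pieces can be built greedily and disjointly, once their prescribed vertices have been reserved.

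We build three kinds of pieces. For each surplus unit of $A_i$ we use its own double edge $uv,u'v'$ and a box in the associated family.

1. For $v\in U_0$, put $v$ between two blocks from a box of tiles complete to $v$.
2. For a surplus unit of $A_i$ assigned to an extra vacancy, take three blocks. Replace the entry in slot $i$ of the middle block by the two consecutive vertices $u,v$.
3. For a surplus unit of $A_i$ assigned to another class, let $j$ be a slot of that class and put $J=\{i,j\}$. If $i<j$, use
$$c_i\,c_j\mid u\,v\mid c_j\,u'\mid v'\,c_j\mid c_i\,c_j.$$
If $j<i$, use the reverse sequence. Compared with five tiles, this piece has one more vertex in $A_i$ and one fewer in the other class.

Suppose these pieces have $\ell$ blocks in total. By the assignment of vacancies, they leave exactly $m-\ell$ vertices in each $A_i$ and $q(m-\ell)$ in $B$. If the frame is not split, Proposition 8 now completes the proof.

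### 6.3. Split frames

Suppose the frame is split. We use two configurations.

- A *crossing edge* is an edge $bw$ with $w\in B_\tau$ and $b\in S(B_{3-\tau})$. Here $w$ is an $(r-1)$-twin of a thick family of tiles of type $\tau$.
- A *crossing triangle* is a triangle $buw$ with $u\in S(A_i)$, $w\in A_i$ and $b\in S(B_{3-\tau})$, where $w$ is an $i$-twin of a thick family of tiles of type $\tau$.

Each gives a bridge in either direction. Take a $5$-box in the family just named, together with five vertices of $S(B_{3-\tau})$. The symbol $x$ means a new one of these five. After discarding a thin family of choices, we may assume that:

- the five vertices and $b$ form a clique complete to $C_1\cup\dots\cup C_s$;
- for a crossing triangle, $u$ is complete to the five vertices and to all $C_j$ with $j\ne i$.

For a crossing edge, take $J=\{r-1,r\}$ and one of
$$x\,x\mid x\,b\mid w\,c_r\mid c_{r-1}\,c_r,\qquad\qquad x\,x\mid b\,w\mid c_r\,c_{r-1},$$
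or its reverse. The first covers four vertices on each side of $B$, and the second covers three.

For a crossing triangle, take $J=\{i,r-1,r\}$. The two directions are given by
$$c_i\,x\,x\mid x\,b\,u\mid w\,c_{r-1}\,c_r\mid c_i\,c_{r-1}\,c_r$$
and
$$c_i\,c_{r-1}\,c_r\mid w\,u\,b\mid x\,x\,x\mid c_i\,x\,x.$$

As before, (G) lets us make the end tiles good. All these bridges have balanced vertex sets. It remains to find two disjoint configurations outside $U_0$ and to correct the parity. We reserve the configurations and double edges before choosing any boxes.

**Case 1: all $e_i=0$.** Then $|B\setminus U_0|=2m$. If $|B_\tau\setminus U_0|\ge m+a$, then each $b\in S(B_{3-\tau})$ has at least $a+1$ neighbours there, because $b$ is one of its own at most $m$ non-neighbours.

Either both sets $B_\tau\setminus U_0$ have size $m$, or one has size at least $m+1$. In both cases, the bipartite graph of crossing edges avoiding $U_0$ has at least two non-isolated vertices on each side. By König's theorem, it has two disjoint edges.

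Use them for bridges in opposite directions, and build the pieces of §6.2. Choose between the two forms of one bridge so that an even number of vertices of $B_1$ remains. Proposition 8 applies.

**Case 2: some $e_i>0$.** Consider an $r$-set $Q$ with one vertex from each of
$$S(A_1),\dots,S(A_s),S(B_1),S(B_2),$$
whose two vertices $b_1,b_2$ in $B$ are non-adjacent. Both $b_1$ and $b_2$ lie in $\bar N(b_1)\cap\bar N(b_2)$, so
$$\Big|\bigcup_{v\in Q}\bar N(v)\Big|\le rm-2.$$
As $|U_0|\le n-rm$, there is a set $W_Q$ of two common neighbours of $Q$ outside $U_0$. Every $w\in W_Q$ fits its part, so it forms a crossing edge or crossing triangle with vertices of $Q$.

The edges between $B_1$ and $B_2$ form a thin family, so we can choose six disjoint such sets $Q$ avoiding $U_0$. Among the $15$ pairs $\{Q,Q'\}$, at most $12$ have $W_Q\cap Q'\ne\emptyset$ or $W_{Q'}\cap Q\ne\emptyset$. Take another pair, and distinct $w\in W_Q$ and $w'\in W_{Q'}$. This gives two disjoint configurations, which we use for bridges in opposite directions.

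The configurations have at most six vertices. By Lemma 9, enough double edges avoid them to build the pieces of §6.2 and keep one spare double edge in $A_i$.

If an odd number of vertices of $B_1$ now remains, add two more pieces. First, use the spare double edge for a piece of kind 3 with $j=r$, and let $\tau$ be its type. Second, take an unused free vertex $v\in B_{3-\tau}$ and a box of tiles complete to it, and use $J=\{i\}$ with the sequence $c_i\mid v\mid c_i$.

Together, these two pieces cover eight vertices of each $A_j$ and sixteen of $B$, with an odd number in each of $B_1$ and $B_2$. They preserve balance and correct the parity, so Proposition 8 applies.

In every case $G$ contains the $(r-1)$th power of a Hamilton cycle. This contradiction proves Theorem 1. ∎
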